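\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hgo}{\mathfrak{h}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\utg}{\mathfrak{ut}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\alt}{alt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

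\title[NIL-affine actions need every nilpotent Lie group]{Simply transitive NIL-affine actions\\ need every nilpotent Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simply connected solvable Lie group $G$ need not act simply transitively by affine maps on $\RR^n$, but it always does so on some nilpotent Lie group $H$. We show that no smaller class of groups $H$ that is closed under subgroups will do. For every simply connected nilpotent Lie group $L$ we construct a solvable Lie group $G$, containing a lattice, such that every $H$ on which $G$ acts simply transitively contains $L$ as a closed subgroup. So Milnor's question still has a negative answer when ``abelian'' is replaced by any bound on the nilpotency class or on the derived length.

The lower bounds are linear in the nilpotency class of the nilshadow, which is the optimal order. The same holds for the degree of polynomial crystallographic actions of the lattices. The main tool is an identity in the enveloping algebra of a nilpotent Lie algebra built from a circle bundle, in which a power of the Euler class appears as the coefficient of a central element.
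\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1977 Milnor \cite{Mil} asked whether every connected and simply connected (from now on $1$-connected) solvable Lie group acts simply transitively on some $\RR^n$ by affine maps. This is true for nilpotent groups of class at most $3$ \cite{Sch}. It is false in general, by the nilpotent examples of Y.~Benoist \cite{Ben} and of D.~Burde and F.~Grunewald \cite{BG,Bur}.

The statement can be repaired by replacing $\RR^n$ with a $1$-connected nilpotent Lie group $H$. An action through $\Aff(H)=H\rtimes\Aut(H)$ is called NIL-affine. We say that $H$ is a \emph{target} of $G$ if $G$ has a simply transitive NIL-affine action on $H$.

\begin{theorem}[K.~Dekimpe \cite{Dek}, see also {\cite[Corollary 3.7]{DO1}}]\label{thm:dek}
Every $1$-connected solvable Lie group has a target, namely its nilshadow.
\end{theorem}

A group usually has many targets, and the central problem is to decide which ones. Burde, Dekimpe and Deschamps \cite{BDD} translated this into a problem on Lie algebras when $G$ is nilpotent. Der\'e and Origlia \cite{DO1} did so for all solvable $G$ and determined the non-abelian targets up to dimension $4$. They later characterized the post-Lie algebra structures that come from these actions \cite{DO2,DO3}.

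Targets can be far simpler than the nilshadow. For instance, every positively graded nilpotent group has an abelian target, whatever its class. The counterexamples above only exclude abelian targets, and to our knowledge the literature leaves open whether $2$-step nilpotent targets always exist. This leads to the general form of Milnor's question.

\begin{question}\label{q1}
Does every $1$-connected solvable Lie group have a target in some restricted class, such as the groups of nilpotency class or derived length below a fixed bound?
\end{question}

\noindent Our main result gives a negative answer for every proper class that is closed under connected subgroups. We write $\UT_m(\RR)$ for the group of upper unitriangular $m\times m$ matrices.

\begin{theorem}\label{thm:main}
For every $k\geq1$ there is a $1$-connected solvable Lie group $G_k$, containing a lattice and with nilshadow of class at most $8k+6$, with the following property. If $G'$ is any $1$-connected solvable Lie group, possibly trivial, then every target of $G_k\times G'$ has nilpotency class at least $k+1$ and contains a closed subgroup isomorphic to $\UT_{k+1}(\RR)$.
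\end{theorem}

\noindent Every $1$-connected nilpotent Lie group embeds in some $\UT_m(\RR)$, so each of them is unavoidable. Moreover, no target of $G_k$ improves on the nilshadow by more than a factor $8$ in nilpotency class, or by more than $3$ in derived length.

A second way to repair Milnor's question keeps $\RR^n$ and allows polynomial maps. Dekimpe and Igodt \cite{DI} proved that every polycyclic-by-finite group acts properly discontinuously and cocompactly on some $\RR^n$ by polynomial maps of bounded degree. For nilpotent groups the degree can be bounded by the class, see \cite{DIL}.

\begin{question}\label{q2}
How does the least possible degree grow with the nilpotency class?
\end{question}

\noindent Theorems \ref{thm:cryst} and \ref{thm:nil} show that in the worst case it grows linearly, already for nilpotent groups.

All of these results rest on Theorem \ref{thm:identity}. It provides a nilpotent Lie algebra with a central element $z\neq0$ which, in the enveloping algebra, is a combination of commutators of products of $k+1$ commuting elements. In Section \ref{sec:main} we deduce Theorem \ref{thm:main}, using the observation of \cite{DO1} that a target inherits the eigenvalues of the acting group. These eigenvalues are too restricted for the long products to act through derivations, so they must produce long brackets in the target. The Lie algebra is constructed in Section \ref{sec:comp}. Sections \ref{sec:cryst} and \ref{sec:nil} treat crystallographic actions and nilpotent acting groups.

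\section{Background}\label{sec:back}

We collect the facts we need on NIL-affine actions, enveloping algebras, polynomial actions and flag complexes. Lie algebras are real unless stated otherwise, and $H$ is always a $1$-connected nilpotent Lie group with Lie algebra $\hgo$.

\subsection{NIL-affine actions}

An action $\rho:G\to\Aff(H)$ has a differential
$$\varphi=(t,D):\ggo\to\aff(\hgo)=\hgo\rtimes\Der(\hgo).$$
If the action is simply transitive, then $t:\ggo\to\hgo$ is a bijection. We refer to \cite{DO1} for the nilshadow. We only need that the nilshadow of $N\rtimes\RR$ is $N\times\RR$ when $N$ is nilpotent and $\RR$ acts by semisimple automorphisms. The next lemma is a variant of \cite[Corollary 3.6 and Lemma 3.8]{DO1}.

\begin{lemma}\label{lem:spec}
Let $\rho:G\to\Aff(H)$ be simply transitive and let $g\in G$ be such that $\Ad(g)$ is diagonalizable. After conjugating $\rho$ by a translation, there is an $S\in\Aut(\hgo)$ with
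$$t(\Ad(g)X)=S\,t(X),\qquad D(\Ad(g)X)=S\,D(X)\,S^{-1}\qquad\text{for all }X\in\ggo.$$
\end{lemma}

\begin{proof}
Let $S$ be the semisimple part of $\rho(g)$ in the real algebraic group $\Aff(H)$. The map $\Ad(\rho(g))$ preserves $\varphi(\ggo)$ and is diagonalizable there, so it agrees with $\Ad(S)$ on $\varphi(\ggo)$.

We claim that $S$ fixes a point of $H$. By induction on the nilpotency class it fixes a point of $H/Z(H)$. It then acts on the corresponding coset of $Z(H)$ as a semisimple affine map of a vector space, and such a map has a fixed point. After conjugation the fixed point is the identity, so $S\in\Aut(H)$, and the two formulas follow.
\end{proof}

\subsection{Enveloping algebras}\label{sub:env}

A morphism $(t,D):\ggo\to\aff(\hgo)$ turns the enveloping algebra $\UU(\hgo)$ into a $\ggo$-module by
\begin{equation}\label{eq:module}
X\cdot a=t(X)\,a+D(X)(a),
\end{equation}
where $D(X)$ is extended to a derivation of $\UU(\hgo)$. In particular $X\cdot1=t(X)$.

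Symmetrization identifies $\UU(\hgo)$, as a vector space, with the symmetric algebra of $\hgo$. Let $\pr:\UU(\hgo)\to\hgo$ be the projection on degree one. It is the identity on $\hgo$ and is natural in $\hgo$. By naturality, applied to a free Lie algebra, $\pr(Y_1\cdots Y_r)$ is a multilinear Lie polynomial in $Y_1,\dots,Y_r\in\hgo$. It is therefore a linear combination of the brackets $[Y_{i_1},[Y_{i_2},\dots,[Y_{i_{r-1}},Y_{i_r}]\dots]]$, where $(i_1,\dots,i_r)$ runs over the permutations of $(1,\dots,r)$.

\subsection{Polynomial actions}\label{sub:poly}

An action of a discrete group is \emph{crystallographic} if it is properly discontinuous and cocompact. The \emph{degree} of an action on $\RR^m$ by polynomial maps is the supremum of their degrees. If $H$ has class $c$, then by the Baker--Campbell--Hausdorff formula every NIL-affine action on $H$ is polynomial of degree at most $c$ in exponential coordinates.

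\begin{theorem}[Benoist and Dekimpe \cite{BD}]\label{thm:bd}
Two polynomial crystallographic actions of finite degree of the same polycyclic-by-finite group are conjugate by a polynomial diffeomorphism with polynomial inverse.
\end{theorem}

\subsection{Flag complexes}

The simplices of the \emph{flag complex} of a graph are the sets of pairwise adjacent vertices. The following lemma is due to Meshulam \cite{Mes}. We include the short proof.

\begin{lemma}\label{lem:flag}
Let $j\geq-1$. Suppose that in a non-empty finite graph any set of at most $2j+2$ vertices has a common neighbour. Then its flag complex $F$ satisfies $\widetilde H_i(F;\QQ)=0$ for $i\leq j$.
\end{lemma}

\begin{proof}
We use induction on $j$ and then on the number of non-adjacent pairs. The cases of $j=-1$ and of a complete graph are clear. Otherwise add an edge between two non-adjacent vertices $p,q$. The new flag complex $F'$ is the union of $F$ and the cone $[p,q]*F''$, where $F''$ is the flag complex on the common neighbours of $p$ and $q$. These two pieces meet in the suspension of $F''$, so there is an exact sequence $\widetilde H_{i-1}(F'')\to\widetilde H_i(F)\to\widetilde H_i(F')$. The hypothesis holds for $F''$ with $j-1$ and for $F'$ with $j$, so the outer terms vanish for $i\le j$.
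\end{proof}

\section{Main results}\label{sec:main}

In this section we answer Question \ref{q1}. We start from the following statement, which is proved in Section \ref{sec:comp}. For a finite set $P$ we write $\eps_p$, $p\in P$, for the standard basis of $\ZZ^P$.

\begin{theorem}\label{thm:identity}
For every $k\geq1$ there are a finite set $P$ and a nilpotent Lie algebra $\ug_k$ of class at most $8k+6$ with the following properties.
\begin{enumerate}
\item It has a basis with rational structure constants, consisting of an element $z$ and of elements $e_{pq}$ for certain pairs of distinct $p,q\in P$. Giving $z$ degree $0$ and $e_{pq}$ degree $\eps_p-\eps_q$ defines a $\ZZ^P$-grading.
\item In $\UU(\ug_k)$ the element $z$ is a linear combination of commutators
\begin{equation}\label{eq:comm}
[X_0X_2\cdots X_{2k},\;X_1X_3\cdots X_{2k+1}],\qquad X_i=e_{p_ip_{i+1}},
\end{equation}
where $p_0,\dots,p_{2k+1}\in P$ are distinct and indices are taken modulo $2k+2$.
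\end{enumerate}
\end{theorem}

We fix some notation for the rest of the paper. Choose a homomorphism $w:\ZZ^P\to\ZZ$ that sends the $\eps_p$ to distinct powers of $2k+3$. Then
\begin{equation}\label{eq:inj}
\text{$w$ is injective on the vectors with all entries in $[-k-1,k+1]$.}
\end{equation}
Through $w$ we regard $\ug_k$ as a $\ZZ$-graded Lie algebra. Its degrees lie in the symmetric set
$$\Phi=\{w(\eps_p-\eps_q)\mid p,q\in P\},$$
which contains $0$.

\begin{definition}
Let $N_k$ be the $1$-connected Lie group with Lie algebra $\ug_k\oplus\ug_k$. Let $a\in\RR^*$ act on the elements of degree $j$ by $a^{j}$ in the first summand and by $a^{-j}$ in the second. Put $\mu=\frac12(3+\sqrt5)$ and
$$G_k=N_k\rtimes\RR,$$
where $\tau\in\RR$ acts as $\mu^\tau\in\RR^*$.
\end{definition}

The nilshadow $N_k\times\RR$ of $G_k$ has class at most $8k+6$. The second summand is only there to produce a lattice. The two real embeddings of $\QQ(\sqrt5)$ identify the $\QQ(\sqrt5)$-span of the basis of $\ug_k$ with a rational form of $\ug_k\oplus\ug_k$. Since the conjugate of the unit $\mu$ is $\mu^{-1}$, the action of $\mu$ maps the $\ZZ[\mu]$-span of the basis onto itself. The exponentials of this span generate a lattice $\Lambda$ of $N_k$ \cite[Theorem 2.12]{Rag}. Hence $\Gamma_k=\Lambda\rtimes\ZZ$ is a lattice of $G_k$.

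The next result converts the identity of Theorem \ref{thm:identity} into a subalgebra of the target. We write $\utg_m$ for the Lie algebra of $\UT_m(\RR)$.

\begin{proposition}\label{prop:graded}
Let $\hgo=\bigoplus_{j}\hgo_j$ be a $\ZZ$-grading with $\hgo_j=0$ for $j\notin\Phi$. Let $(t,D):\ug_k\to\aff(\hgo)$ be a morphism such that $t(X)\in\hgo_j$ and $D(X)\hgo_i\subset\hgo_{i+j}$ whenever $X$ has degree $j$. If $t(z)\neq0$, then $\hgo$ has class at least $k+1$ and contains a subalgebra isomorphic to $\utg_{k+1}$.
\end{proposition}

\begin{proof}
Consider the module \eqref{eq:module}. We have $\pr(z\cdot1)=t(z)\neq0$. By Theorem \ref{thm:identity} there are $X_0,\dots,X_{2k+1}$ as in \eqref{eq:comm} such that $\pr(W\cdot1)\ne0$, where $W$ is one of the two words in the commutator. Shifting the indices by one if necessary, and using that the $X_i$ with indices of equal parity commute, we may assume
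$$W=X_0X_2\cdots X_{2k}\,X_1X_3\cdots X_{2k+1}.$$
By the Leibniz rule, $W\cdot1$ is a sum of products $Y_1\cdots Y_r$ of elements of $\hgo$ of the form
$$Y=D(X_{i_1})\cdots D(X_{i_{l-1}})\,t(X_{i_l}).$$
Here $X_{i_1}\cdots X_{i_l}$ is a subsequence of $W$, and the subsequences belonging to $Y_1,\dots,Y_r$ partition the letters of $W$. Fix such a product with $\pr(Y_1\cdots Y_r)\neq0$.

We first show that $r\geq k+1$. A subsequence containing two letters of odd index ends in two such letters $X_iX_j$. The element $D(X_i)t(X_j)$ has degree $w(\eps_{p_i}-\eps_{p_{i+1}}+\eps_{p_j}-\eps_{p_{j+1}})$ and the four points are distinct. By \eqref{eq:inj} this degree is not in $\Phi$, so the element is zero. Thus the $k+1$ letters of odd index lie in different subsequences.

In particular $r\geq2$, so the index set of each $Y_i$ is a proper subset of the cycle $\ZZ/(2k+2)$. If it consists of $m$ maximal arcs, then $Y_i$ has degree $w(v)$, where $v$ has $2m$ entries $\pm1$ and all others zero. Since $Y_i\neq0$, \eqref{eq:inj} gives $m=1$. So the $Y_i$ cut the cycle into $r$ arcs.

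By Section \ref{sub:env}, some bracket $[Y_{i_1},[Y_{i_2},\dots,Y_{i_r}]\dots]$ is non-zero. Hence $\hgo$ has class at least $r\geq k+1$. The inner bracket $Z$ of $Y_{i_2},\dots,Y_{i_r}$ is also non-zero, and the arcs of these $r-1$ elements form a path. Rename the elements $Z_1,\dots,Z_{r-1}$, so that $Z_i$ has degree $w(\eps_{q_i}-\eps_{q_{i+1}})$ for distinct $q_1,\dots,q_r\in P$. For $1\leq i<j\leq r$ define
$$Z_{i,i+1}=Z_i,\qquad Z_{ij}=[Z_i,Z_{i+1,j}]\quad(j>i+1).$$
Then $Z_{ij}$ has degree $w(\eps_{q_i}-\eps_{q_j})$. By \eqref{eq:inj} we get $[Z_{ij},Z_{lm}]=0$ unless $j=l$ or $m=i$. The Jacobi identity and induction on $j-i$ now give $[Z_{ij},Z_{jm}]=Z_{im}$. So $E_{ij}\mapsto Z_{ij}$ defines a morphism $\utg_r\to\hgo$, where the $E_{ij}$ are the matrix units.

In $\utg_r$, a bracket containing each $E_{i,i+1}$ exactly once is a multiple of $E_{1r}$. Since $Z\neq0$, it follows that $Z_{1r}\neq0$. Every non-zero ideal of $\utg_r$ contains the centre $\RR E_{1r}$, so the morphism is injective. Finally $\utg_{k+1}\subset\utg_r$.
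\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G_k\times G'$ act simply transitively on $H$, and let $g$ be the element $1$ of the factor $\RR\subset G_k$. Then $\Ad(g)$ is diagonalizable on the Lie algebra of $G_k\times G'$, with eigenvalues among the $\mu^j$, $j\in\Phi$. Take $S$ as in Lemma \ref{lem:spec}. Since $t$ is a bijection, $S$ is diagonalizable with the same eigenvalues. Its eigenspaces $\hgo_j=\ker(S-\mu^j)$ form a grading of $\hgo$.

By the formulas of Lemma \ref{lem:spec}, the restriction of $(t,D)$ to the first summand $\ug_k$ satisfies the hypotheses of Proposition \ref{prop:graded}. The theorem follows, because connected Lie subgroups of $H$ are closed and $1$-connected.
\end{proof}

\begin{corollary}\label{cor:all}
For every $1$-connected nilpotent Lie group $L$ there is a $1$-connected solvable Lie group, containing a lattice, all of whose targets contain $L$ as a closed subgroup.
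\end{corollary}

\begin{proof}
By Birkhoff's theorem \cite{Bir}, the Lie algebra of $L$ embeds in $\utg_{k+1}$ for some $k\geq 1$. Take $G_k$.
\end{proof}

\noindent So a class of $1$-connected nilpotent Lie groups that is closed under isomorphisms and connected Lie subgroups, and contains a target of every $1$-connected solvable Lie group, contains all $1$-connected nilpotent Lie groups. We can also compare the targets with the one given by Theorem \ref{thm:dek}.

\begin{corollary}\label{cor:sharp}
Let $c$ and $l$ be the nilpotency class and the derived length of the nilshadow of $G_k$. Both tend to infinity with $k$. Every target of $G_k$ has class greater than $c/8$ and derived length at least $l-3$.
\end{corollary}

\begin{proof}
Every target has class at least $k+1>c/8$. Its derived length is at least that of $\UT_{k+1}(\RR)$, which is $\lceil\log_2(k+1)\rceil$. This applies in particular to the nilshadow. On the other hand $l\leq\lceil\log_2(c+1)\rceil\leq\lceil\log_2(k+1)\rceil+3$.
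\end{proof}

\section{Constructing the Lie algebra and the identity}\label{sec:comp}

In this section we prove Theorem \ref{thm:identity}. The set $P$ will be a finite subset of a circle bundle with small curvature. The element $e_{pq}$ stands for an almost vertical path from $p$ to $q$, and $z$ for a full turn. Length is almost additive, which makes the algebra nilpotent. The Euler class measures the failure of exact additivity, and its $k$-th power produces the identity.

Cyclic homology suggested the construction, although we use none of its results. The central extension is of the type studied by Kassel and Loday \cite{KL}. The Euler class plays the role of Connes' periodicity operator, which vanishes for positively graded algebras by a theorem of Goodwillie, see \cite{Lod}.

Throughout the section we put
$$n=2k+1,\qquad Q=2n+1,\qquad \delta=\frac1{2Q}=\frac1{8k+6},\qquad\eta=\frac\delta4,\qquad M=\frac{6}{\delta^2}.$$

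\subsection{A complex in a circle bundle}

Let $\TT=\RR^n/\ZZ^n$ and $\Omega=\sum_{i=1}^k dx_{2i-1}\wedge dx_{2i}$. Cut $\TT$ into cubes of side $1/M$, and each cube into $n!$ simplices in the standard way. This gives a triangulation $K$ in which every coordinate changes by at most $1/M$ along an edge.

Since $\Omega$ has integral periods, there is a principal $\RR/\ZZ$-bundle $\pi$ over $\TT$ with a connection whose holonomy around the boundary of any singular disc $\Delta$ is $-\int_\Delta\Omega$. Let $P$ consist of $Q$ equally spaced points in the fibre over each vertex of $K$.

Suppose that $p,q\in P$ and that $\pi(p),\pi(q)$ are equal or joined by an edge. Transport $p$ along this edge, and let $\ell(p,q)\in[0,1)$ be the number that must be added to the result to reach $q$. We call $p$ and $q$ \emph{adjacent} if $\delta\leq\ell(p,q)\leq1-\delta$. In that case $\ell(q,p)=1-\ell(p,q)$.

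Let $\Sigma$ be the simplicial complex whose simplices are the sets of pairwise adjacent points lying over a common simplex of $K$. The projection induces a simplicial map $\pi:\Sigma\to K$.

\begin{lemma}\label{lem:cycle}
There is a rational $n$-cycle $\zeta$ in $\Sigma$ such that $\pi_*\zeta$ is the fundamental cycle of $\TT$.
\end{lemma}

\begin{proof}
For a simplex $\tau$ of $K$, the part $\Sigma_\tau$ of $\Sigma$ lying over $\tau$ is a flag complex. Fix a vertex of $\tau$. An open arc of length $2\delta=1/Q$ contains at most one of the $Q$ points above it, so every vertex of $\Sigma_\tau$ is adjacent to all but at most one of these points. Hence any $2n$ vertices have a common neighbour. By Lemma \ref{lem:flag}, $\widetilde H_i(\Sigma_\tau;\QQ)=0$ for $i\leq n-1$.

Choose a point $\iota(v)\in P$ above each vertex $v$. By induction on the dimension, extend $\iota$ to a chain map with $\iota(\tau)$ supported in $\Sigma_\tau$. Inductively, $\pi_*\iota(\tau)$ is a multiple of $\tau$ with boundary $\partial\tau$, so it equals $\tau$. Take for $\zeta$ the image under $\iota$ of the fundamental cycle.
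\end{proof}

The \emph{length} of an edge path $(p_0,\dots,p_r)$ in $\Sigma$ is $\sum_i\ell(p_i,p_{i+1})$. Closed paths are always assumed to have at least one edge.

\begin{lemma}\label{lem:gap}
The projection of a closed edge path of length at most $3$ lifts to a closed polygon in $\RR^n$ on which every coordinate varies by at most $\delta/2$. If $\Delta$ is a disc in $\RR^n$ bounded by this polygon, then $|\int_\Delta\Omega|\leq\eta$, and the length is $\int_\Delta\Omega$ plus a positive integer.
\end{lemma}

\begin{proof}
The path has at most $3/\delta$ edges, so each coordinate has total variation at most $3/(\delta M)=\delta/2$ along a lift. Hence the lift is closed. By Stokes' theorem $|\int_\Delta\Omega|\leq k(\delta/2)^2\leq\eta$. By the choice of the connection, the length is congruent to $\int_\Delta\Omega$ modulo $\ZZ$. The integer is positive because the length is at least $\delta>\eta$.
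\end{proof}

\noindent In particular, every closed path has length at least $1-\eta$, and one of length less than $3/2$ has length at most $1+\eta$.

\subsection{Necklaces and the Lie algebra}\label{sub:neck}

Let $d(p,q)\in[0,\infty]$ be the least length of an edge path from $p$ to $q$. It satisfies the triangle inequality but is not symmetric. Let $b(p,q)\in(-\frac12,\frac12]$ be the rational number representing the last coordinate of $\pi(q)-\pi(p)$.

\begin{definition}
A \emph{necklace} is a sequence $(p_0,\dots,p_r)$ of at least two distinct points whose perimeter
$$\per(p_0,\dots,p_r)=d(p_0,p_1)+\dots+d(p_{r-1},p_r)+d(p_r,p_0)$$
is less than $3/2$.
\end{definition}

\begin{lemma}\label{lem:neck}
Necklaces have the following properties.
\begin{enumerate}
\item Rotations of a necklace, and subsequences with at least two terms, are necklaces. A necklace has at most $1/\delta$ terms.
\item If $(p_0,\dots,p_r)$ and $(p_0,p_r,q)$ are necklaces, then so is $(p_0,\dots,p_r,q)$.
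\item The triples $(p,q,r)$ and $(p,r,q)$ are not both necklaces.
\item We have $b(p,q)+b(q,p)=0$ if $(p,q)$ is a necklace, and $b(p,q)+b(q,r)+b(r,p)=0$ if $(p,q,r)$ is a necklace.
\end{enumerate}
\end{lemma}

\begin{proof}
The perimeter of a necklace is the length of a closed path through its points, so it lies in $[1-\eta,1+\eta]$. Part (1) follows from the triangle inequality and from $\eta<\delta$.

For (2) we have
$$\per(p_0,\dots,p_r,q)=\per(p_0,\dots,p_r)+\per(p_0,p_r,q)-\per(p_0,p_r)\leq1+3\eta.$$
If $q$ were one of the $p_i$, the corresponding closed path would split into two closed paths and have length at least $2-2\eta$. So the points are distinct.

For (3), the sum of the two perimeters is $\per(p,q)+\per(q,r)+\per(r,p)\geq3-3\eta$, which exceeds $2+2\eta$. For (4), lift the closed path as in Lemma \ref{lem:gap}. Then $b$ is the difference of the last coordinates of the lifted points.
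\end{proof}

Let $\mathcal A$ be the vector space with basis $e_{pq}$, where $(p,q)$ runs over the necklaces with two terms. Define a product and a bilinear form $\psi$ by
$$e_{pq}\circ e_{qr}=e_{pr}\ \text{ if $(p,q,r)$ is a necklace},\qquad\psi(e_{pq},e_{qp})=b(p,q),$$
and by zero on all other pairs of basis elements.

\begin{lemma}\label{lem:lie}
The space $\ug_k=\mathcal A\oplus\RR z$, with $z$ central and
$$[X,Y]=X\circ Y-Y\circ X+\psi(X,Y)z\qquad(X,Y\in\mathcal A),$$
is a nilpotent Lie algebra. Its class is at most the largest number of terms of a necklace.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:neck}(1) and (2), both $(e_{pq}\circ e_{qr})\circ e_{rs}$ and $e_{pq}\circ(e_{qr}\circ e_{rs})$ equal $e_{ps}$ if $(p,q,r,s)$ is a necklace, and both vanish otherwise. So $\mathcal A$ is associative. In the same way, a non-zero product of $j$ basis elements gives a necklace with $j+1$ terms. This yields the bound on the class.

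The form $\psi$ is alternating by Lemma \ref{lem:neck}(4). It also satisfies
$$\psi(X\circ Y,Z)+\psi(Y\circ Z,X)+\psi(Z\circ X,Y)=0.$$
Indeed, on basis elements all three terms vanish unless $(X,Y,Z)=(e_{pq},e_{qr},e_{rp})$ for a necklace $(p,q,r)$, and then the sum is $b(p,r)+b(q,p)+b(r,q)=0$. Subtracting the same relation with $X$ and $Y$ interchanged shows that $\psi$ is a Lie algebra cocycle.
\end{proof}

\noindent This proves Theorem \ref{thm:identity}(1) and the bound $1/\delta=8k+6$ on the class.

\subsection{The Euler class}

We now relate the simplices of $\Sigma$ to necklaces.

\begin{lemma}\label{lem:order}
The vertices of a simplex of $\Sigma$ of positive dimension can be ordered as a necklace, uniquely up to rotation. If a triangle $(p,q,r)$ is so ordered, then
\begin{equation}\label{eq:triangle}
\ell(p,q)+\ell(q,r)+\ell(r,p)=1+\int_{(p,q,r)}\pi^*\Omega.
\end{equation}
\end{lemma}

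\begin{proof}
An edge has perimeter at most $1$, so it is a necklace. The two boundary paths of a triangle have total length $3$, so their positive integers in Lemma \ref{lem:gap} are $1$ and $2$. The orientation with integer $1$ is a necklace and satisfies \eqref{eq:triangle}. The other one is not a necklace, by Lemma \ref{lem:neck}(3).

In a general simplex fix a vertex $p_0$, and write $q<r$ if $(p_0,q,r)$ is a necklace. By the case of triangles and Lemma \ref{lem:neck}(1) and (2), this is a total order on the remaining vertices. Listing them in this order after $p_0$ gives a necklace by Lemma \ref{lem:neck}(2), and no other order does.
\end{proof}

Write the cycle of Lemma \ref{lem:cycle} as $\zeta=\sum_\sigma c_\sigma\sigma$, where each $\sigma=(p_0,\dots,p_n)$ is ordered as a necklace, and put
$$B(\sigma)=\sum_{i=0}^k b(p_{2i},p_{2i+1}).$$
The next proof uses Kontsevich's form for the Euler class \cite{Kon}. Its powers were expressed through Pfaffians and necklaces by Mn\"ev and Sharygin \cite{MS}.

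\begin{lemma}\label{lem:euler}
We have $\sum_\sigma c_\sigma B(\sigma)=n!$.
\end{lemma}

\begin{proof}
We use differential forms on the simplices of $\Sigma$ that are compatible with restriction to faces. On a simplex with vertices $p_i$ and barycentric coordinates $u_i$, put
$$\alpha=\sum_{i<j}\bigl(\ell(p_i,p_j)-\tfrac12\bigr)(u_i\,du_j-u_j\,du_i),\qquad\omega=\pi^*\Omega-d\alpha.$$
Since $\ell-\frac12$ is antisymmetric, $\alpha$ does not depend on the order of the vertices. Its integral over an edge $(p,q)$ is $\ell(p,q)-\frac12$. The form $\omega$ has constant coefficients on each simplex. By \eqref{eq:triangle}, its integral over a triangle ordered as a necklace is $\frac12$.

On $\sigma=(p_0,\dots,p_n)$, with coordinates $u_1,\dots,u_n$, we therefore have
$$\omega=\sum_{1\leq i<j\leq n}du_i\wedge du_j,\qquad\pi^*dx_n=\sum_{j=1}^nb(p_0,p_j)\,du_j.$$
A skew matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. Thus $\omega^k=k!\sum_j du_1\wedge\dots\wedge\widehat{du_j}\wedge\dots\wedge du_n$, and
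$$\int_\sigma\pi^*dx_n\wedge\omega^k=\frac{k!}{n!}\sum_{j=1}^n(-1)^{j-1}b(p_0,p_j)=\frac{k!}{n!}\,B(\sigma).$$
On the other hand, Stokes' theorem gives
\[
\int_\zeta\pi^*dx_n\wedge\omega^k=\int_\zeta\pi^*(dx_n\wedge\Omega^k)=\int_\TT dx_n\wedge\Omega^k=k!.\qedhere
\]
\end{proof}

\subsection{Cyclic words}

For $s=(s_0,\dots,s_n)\in\{0,1\}^{n+1}$ put $\lambda(s)=\sum_i(-1)^is_i$. Let $\alt(s)$ be $1$ for $s=(1,0,\dots,1,0)$, $-1$ for $s=(0,1,\dots,0,1)$, and $0$ if $s$ is not alternating. These two functions are proportional up to a coboundary.

\begin{lemma}\label{lem:words}
There is a rotation invariant function $\beta:\{0,1\}^n\to\RR$, vanishing on the two constant sequences, such that for all $s\in\{0,1\}^{n+1}$
$$\alt(s)=\frac{(k!)^2}{n!}\,\lambda(s)+\sum_{i=0}^n(-1)^i\beta(s_0,\dots,\widehat{s_i},\dots,s_n).$$
\end{lemma}

\begin{proof}
Take the free associative algebra on two odd generators $A_0,A_1$, and let $C=\bigoplus_m C_m$ be its quotient by the span of the graded commutators. So $C_m$ is spanned by the words of length $m$, and rotating a word by one step multiplies it by $(-1)^{m-1}$. We identify $s$ with the word $A_{s_0}\cdots A_{s_n}$. As $n$ is odd, $\alt$ and $\lambda$ are linear functionals on $C_{n+1}$, and the functionals on $C_n$ are the rotation invariant functions.

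Graded derivations descend to $C$. Let $\partial$ be the odd derivation with $\partial A_0=\partial A_1=1$. It deletes letters with alternating signs, and $\partial^2=0$. Put $Z=A_1-A_0$, and let $h$ be the odd derivation with $hA_0=0$ and $hZ=A_0Z$. Then $\partial h+h\partial$ multiplies a word in $A_0$ and $Z$ by its number of letters $Z$, and $\partial$ preserves this number. Since $A_0^{n+1}=0$ in $C$, the complex $(C,\partial)$ is exact at $C_{n+1}$.

Both functionals vanish on $\partial C_{n+2}$. For $\lambda$ this holds because $\lambda=-\nu\circ\partial$, where $\nu$ counts the letters $A_1$ in a word. For $\alt$, note that a word of odd length can be rotated so that it starts with two equal letters. Only deleting one of these two can give an alternating word, and the two deletions cancel.

By exactness, $\alt-\frac{(k!)^2}{n!}\lambda=\beta\circ\partial$ for a functional $\beta$ on $\partial C_{n+1}\subset C_n$. Now put $A_u=(1-u)A_0+uA_1$ and $c=\int_0^1ZA_u^n\,du\in C_{n+1}$. In $C_n$ we have $\partial(ZA_u^n)=-ZA_u^{n-1}=-\frac1n\frac d{du}A_u^n$, so $\partial c=\frac1n(A_0^n-A_1^n)$. Hence $\lambda(c)=-\nu(\partial c)=1$, while
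$$\alt(c)=\int_0^1\bigl(u^k(1-u)^{k+1}+u^{k+1}(1-u)^k\bigr)\,du=\frac{(k!)^2}{n!}.$$
It follows that $\beta(A_0^n-A_1^n)=0$. The coefficients of an element of $\partial C_{n+1}$ add up to zero, so $A_0^n\notin\partial C_{n+1}$. We can therefore extend $\beta$ to $C_n$ with $\beta(A_0^n)=\beta(A_1^n)=0$.
\end{proof}

\subsection{The identity in the enveloping algebra}

Let $\sigma=(p_0,\dots,p_r)$ be a necklace and $X_i=e_{p_ip_{i+1}}$, with indices modulo $r+1$. Let $s$ be a non-constant function from its points to $\{0,1\}$. Call an ordering of $X_0,\dots,X_r$ \emph{admissible} if, for every $i$,
$$X_{i-1}\text{ stands to the left of }X_i\iff s(p_i)=1.$$
These conditions orient the edges of a cycle, and the orientation is acyclic because $s$ is non-constant. So admissible orderings exist. Any two of them differ by successive interchanges of factors whose indices are not cyclic neighbours, and such factors commute. We may thus define $g(\sigma,s)\in\UU(\ug_k)$ as the product of the $X_i$ in an admissible order, multiplied by $(-1)^{|s^{-1}(0)|}$. It does not change when $\sigma$ is rotated.

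\begin{lemma}\label{lem:restrict}
Let $\tau$ be a subsequence of $\sigma$ with at least two terms, and let $f:\{0,1\}^\tau\to\RR$ vanish on the two constant functions. Then
$$\sum_{s}f(s|_\tau)\,g(\sigma,s)=\sum_{s'}f(s')\,g(\tau,s'),$$
where $s$ and $s'$ run over the non-constant functions on $\sigma$ and on $\tau$.
\end{lemma}

\begin{proof}
By induction we may assume that $\tau$ is obtained by deleting one point $p_i$. Let $s'$ be non-constant on $\tau$. In an admissible product for $s'$, substitute
$$e_{p_{i-1}p_{i+1}}=X_{i-1}X_i-X_iX_{i-1}.$$
The two resulting products are admissible for the extensions $s^1$ and $s^0$ of $s'$ that take the values $1$ and $0$ at $p_i$. Hence $g(\tau,s')=g(\sigma,s^1)+g(\sigma,s^0)$. Multiply by $f(s')$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
It remains to prove (2). Let $\sigma=(p_0,\dots,p_n)$ occur in $\zeta$, and put $E_\sigma=X_0X_2\cdots X_{2k}$ and $O_\sigma=X_1X_3\cdots X_{2k+1}$. We multiply the formula of Lemma \ref{lem:words} by $g(\sigma,s)$, where $s_i=s(p_i)$, and sum over all non-constant $s$.

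The left hand side becomes $(-1)^{k+1}(O_\sigma E_\sigma-E_\sigma O_\sigma)=(-1)^k[E_\sigma,O_\sigma]$. For a necklace $(p,q)$ we have
$$\sum_{s'}\bigl(s'(p)-s'(q)\bigr)\,g((p,q),s')=e_{pq}e_{qp}-e_{qp}e_{pq}=b(p,q)z.$$
Since $\lambda(s)=\sum_{i=0}^k(s_{2i}-s_{2i+1})$, Lemma \ref{lem:restrict} gives $\sum_s\lambda(s)g(\sigma,s)=B(\sigma)z$.

For an $(n-1)$-simplex $\tau$ of $\Sigma$, ordered as a necklace, put $\gamma(\tau)=\sum_{s'}\beta(s')g(\tau,s')$. The order of $\tau$ is unique up to rotation. A rotation of its $n$ vertices is an even permutation and leaves $\gamma(\tau)$ unchanged. So $\gamma$ extends to a linear map on oriented $(n-1)$-chains. Applying Lemma \ref{lem:restrict} to the faces of $\sigma$, we obtain
$$(-1)^k[E_\sigma,O_\sigma]=\frac{(k!)^2}{n!}\,B(\sigma)\,z+\gamma(\partial\sigma).$$
Now multiply by $c_\sigma$ and sum. Since $\partial\zeta=0$, Lemma \ref{lem:euler} yields
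\begin{equation}\label{eq:identity}
\sum_\sigma c_\sigma\,[E_\sigma,O_\sigma]=(-1)^k(k!)^2\,z,
\end{equation}
which proves the theorem.
\end{proof}

\section{Crystallographic actions of polycyclic groups}\label{sec:cryst}

In this section we pass from $G_k$ to its lattice $\Gamma_k$. The first part of the next result says that every complete NIL-affine structure on a finite cover of the solvmanifold $\Gamma_k\backslash G_k$ is modelled on a group containing $\UT_{k+1}(\RR)$. The second part answers Question \ref{q2} for polycyclic groups.

\begin{theorem}\label{thm:cryst}
Let $\Gamma$ be a subgroup of finite index in $\Gamma_k$.
\begin{enumerate}
\item If $\Gamma$ has a NIL-affine crystallographic action on $H$, then $H$ has class at least $k+1$ and contains $\UT_{k+1}(\RR)$ as a closed subgroup.
\item The least degree of a polynomial crystallographic action of $\Gamma$ lies between $(k+1)/2$ and $8k+6$.
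\end{enumerate}
\end{theorem}

\begin{proof}
The real algebraic group $\widehat G=(N_k\rtimes\RR^*)\times\RR$ acts faithfully on $N_k\times\RR$ by
$$\rho_0(x,a,\tau)(y,\tau')=(x\,a(y),\tau+\tau').$$
This action has degree at most $8k+6$. The subgroup $G_k=\{(x,\mu^\tau,\tau)\}$ acts simply transitively, so $\Gamma$ acts crystallographically. This gives the upper bound in (2).

The group $\Gamma$ is Zariski dense in $\widehat G$. Indeed, it contains a lattice of $N_k$, which is Zariski dense in $N_k$, and $(\mu^j,j)$ generates a Zariski dense subgroup of $\RR^*\times\RR$ for $j\neq0$.

Let $\rho$ be a polynomial crystallographic action of $\Gamma$ on $\RR^m$ of finite degree $d$. By Theorem \ref{thm:bd}, $\rho=\Psi\rho_0\Psi^{-1}$ for a polynomial diffeomorphism $\Psi$ with polynomial inverse. This formula extends $\rho$ to $\widehat G$, and the coefficients of $\rho(g)$ are regular functions of $g$.

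For (1), take for $\rho$ the action on $H$ in exponential coordinates. A diffeomorphism $F$ of $H$ is affine exactly when $F(xy)=F(x)F(e)^{-1}F(y)$ for all $x,y$. For $F=\rho(g)$ this is a Zariski closed condition on $g$, so it holds on $\widehat G$. Hence $H$ is a target of $G_k$ and Theorem \ref{thm:main} applies.

For (2), density shows that $\rho(g)$ has degree at most $d$ for all $g\in\widehat G$. The translates of the coordinate functions therefore span a faithful $\widehat G$-module $V$ of polynomials of degree at most $d$. The subgroup $\RR^*$ fixes the point $\Psi(e,0)$, and its weights on the cotangent space there lie in $\Phi$. Filter $V$ by the order of vanishing at this point. A non-zero element of $V$ vanishes to order at most $d$, so the graded pieces embed in symmetric powers of the cotangent space of exponent at most $d$. Thus every weight of $V$ is a sum of $d$ elements of $\Phi$.

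The element $z$ of the first summand $\ug_k$ acts non-trivially on $V$. By \eqref{eq:identity}, so does some $O_\sigma$. It has degree $w(v)$, where $v$ has $2k+2$ entries $\pm1$ and all others zero. This degree is a difference of two weights of $V$, so $w(v)=w(v')$ for a sum $v'$ of $2d$ vectors of the form $\eps_p-\eps_q$. If $2d\leq k$, then \eqref{eq:inj} gives $v=v'$. This is impossible, because $v'$ has at most $4d\leq2k$ non-zero entries. Hence $2d\geq k+1$.
\end{proof}

\section{Simply transitive actions of nilpotent Lie groups}\label{sec:nil}

So far the eigenvalues of $G_k$ were essential. In this section we replace them by a dimension count, which gives linear lower bounds for nilpotent acting groups as well. The count is an instance of the rank method of Nisan and Wigderson \cite{NW}.

\begin{lemma}\label{lem:rank}
Let $A_s^i,B_s^i,C_s$, for $1\leq s\leq m$ and $1\leq i\leq R$, be endomorphisms of a finite dimensional vector space $V$. Suppose that endomorphisms with different subscripts commute, that $[A_s^i,B_s^i]=C_s$, and that $[A_s^i,B_s^j]=0$ for $i\neq j$. If $C_1\cdots C_m\neq0$, then $\dim V\geq2^{-m}R^{m/2}$.
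\end{lemma}

\begin{proof}
Choose $v\in V$ and $f\in V^*$ with $f(C_1\cdots C_mv)=1$. Consider the matrix with rows $(i_1,\dots,i_m)$, columns $(j_1,\dots,j_m)$ and entries $f\bigl(\prod_s[A_s^{i_s},B_s^{j_s}]\,v\bigr)$. It is the identity matrix of size $R^m$. Expanding the commutators writes it as a signed sum of $2^m$ matrices.

In each of them there is a set $I$ of at least $m/2$ subscripts for which $A_s$ and $B_s$ occur in the same order. The factors $A_s^{i_s}$ with $s\in I$ can then all be moved to the far left, or all to the far right. Once the $i_s$ with $s\notin I$ are fixed, the corresponding block of rows factors through $V$. So each of the $2^m$ matrices has rank at most $R^{m/2}\dim V$, and $R^m\leq2^mR^{m/2}\dim V$.
\end{proof}

\begin{theorem}\label{thm:nil}
For every $k\geq1$ there is a $1$-connected nilpotent Lie group $U$ of class at most $16k+12$, containing a lattice, with the following properties. Every target of $U$ has class at least $(k+1)/4$, and every polynomial crystallographic action of a lattice of $U$ has degree at least $(k+1)/4$.
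\end{theorem}

\begin{proof}
Fix an integer $R\geq1$. For each ordered pair $(p,q)$ of adjacent points of $P$, add $R$ new points $r_1,\dots,r_R$ with $\pi(r_i)=\pi(p)$. Add directed edges $p\to r_i\to q$, each of length $\ell(p,q)/2$.

Distances between points of $P$ do not change. Every closed directed path has the same length and the same projection as a closed path in $\Sigma$. So Section \ref{sub:neck} applies to the enlarged set, except that edges now have length at least $\delta/2>\eta$, and necklaces have at most $2/\delta$ terms. We obtain a Lie algebra $\ug\supset\ug_k$ with rational structure constants and class at most $16k+12$. It satisfies $\dim\ug+1\leq\kappa R^2$, where $\kappa$ depends only on $k$. The corresponding group $U$ contains a lattice \cite[Theorem 2.12]{Rag}.

The triples $(p,r_i,q)$ have perimeter at most $1$, so they are necklaces. Hence $[e_{pr_i},e_{r_jq}]$ equals $e_{pq}$ for $i=j$ and is zero otherwise. On a faithful $\ug$-module $V$, some $O_\sigma$ acts non-trivially by \eqref{eq:identity}. Its $k+1$ factors $e_{pq}$ belong to disjoint pairs of adjacent points, so the elements attached to different factors commute. Lemma \ref{lem:rank} gives
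$$\dim V\geq2^{-k-1}R^{(k+1)/2}.$$
Choose $R$ so large that the right hand side exceeds $(\kappa R^2)^d$ for every integer $0\leq d<(k+1)/4$.

Suppose that $U$ acts faithfully on $\RR^{\dim U}$ by polynomial maps of degree at most $d$. The translates of the coordinate functions span a faithful module of dimension at most $(\dim U+1)^d\leq(\kappa R^2)^d$, so $d\geq(k+1)/4$. By Section \ref{sub:poly} this applies to a target of class $d$. It also applies to a polynomial crystallographic action of degree $d$ of a lattice. Indeed, by Theorem \ref{thm:bd} such an action is polynomially conjugate to the action on $U$ by left translations. It thus extends to $U$, and the extension has the same degree because the lattice is Zariski dense.
\end{proof}

Two points remain open. We do not know whether the acting group in Corollary \ref{cor:all} can be chosen nilpotent, since Theorem \ref{thm:nil} only controls the class of the targets. We also do not know the best constant that can replace $8$ in Corollary \ref{cor:sharp}.

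\end{document}
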